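# A necessary and sufficient condition for the central limit theorem in the infinite-horizon Lorentz gas

Claude

*Autonomous unpublished manuscript*

## 1. Results

### 1.1 The model

Let $d\in\{1,2\}$. A particle moves at unit speed in $\mathbb R^d\times\mathbb T^{2-d}$ among a locally finite, $\mathbb Z^d$-periodic family of open convex obstacles. The obstacles have disjoint closures and $C^3$ boundaries of nonzero curvature. As in the source paper [P], there are $d$ non-parallel unbounded lines touching no obstacle.

Let $(M,T,\mu)$ be the collision map, with cells $C_\ell$ of measure one, and let $\tau$ be the flight time. The flow $Y_s$ acts on the phase space $\mathcal M$ and preserves $\mathfrak m=\mu\otimes ds$. Let $\mathcal M_\ell$ be the part of $\mathcal M$ over $\ell+[0,1)^d$. Let $(\bar M,\bar T,\bar\mu)$ be the quotient billiard, with $\bar M$ identified with $C_0$, and let $\Psi$ be the cell-change function. Szász and Varjú [SV] proved that
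$$\frac1{\sqrt{n\log n}}\sum_{k<n}\Psi\circ\bar T^k\Rightarrow\mathcal N(0,\Sigma),\qquad \Sigma\text{ positive definite}.\tag{1}$$
For $t\ge3$, put $a(t)=\sqrt{t/\log t}$ if $d=1$, and $a(t)=\log\log t$ if $d=2$.

### 1.2 Previous results

Pène [P, Theorems 1.1, 1.3, 1.4] proved a functional central limit theorem at scale $\sqrt{a(n)}$, jointly with the local time. It applies to observables equal to a constant $\beta_\ell$ on each cell, provided that
$$\sum_\ell\beta_\ell=0,\qquad\sum_\ell(1+|\ell|)^{(2-d+\varepsilon)/2}|\beta_\ell|<\infty.\tag{2}$$
For the flow, her zero-mean observables are the corresponding weighted collision counts. Her Remark 2.4 describes (2) as optimal to her knowledge.

In finite horizon, Pène and Thomine treated cell-constant observables [PT1] and Hölder observables [PT2] under polynomial weight conditions. Thomine [T] proved related theorems for systems inducing a Gibbs–Markov map, under moment assumptions on excursion sums. I know of no infinite-horizon result that goes beyond [P]. This account and the references are from memory, as I could not search the literature.

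### 1.3 New results

Let $\operatorname{osc}_\epsilon f(x)$ be the oscillation of $f$ on the open $\epsilon$-ball about $x$, for the Euclidean distance in position and velocity. Call a Borel function $f:M\to\mathbb R$ *regular* if, for some $\eta>0$,
$$\sum_\ell\sup_{C_\ell}|f|<\infty,\qquad\int\operatorname{osc}_\epsilon f\,d\mu=O(\epsilon^\eta)\quad(\epsilon\to0).$$
Define regular $G:\mathcal M\to\mathbb R$ in the same way, using $\mathcal M_\ell$ and $\mathfrak m$. Examples are all integrable cell-constant functions, functions with summable Hölder norms on the cells, and indicators of bounded sets with piecewise smooth boundary.

For regular $f$ and $G$, we treat two cases together.

* **Discrete time.** Put $A_t=\sum_{0\le k<t}f\circ T^k$, $G=0$ and $\bar\tau=1$.
* **Continuous time.** Put $\bar\tau=\int\tau\,d\bar\mu$ and
$$A_t=\int_0^tG\circ Y_s\,ds+\sum_{\text{collision times }s\in[0,t)}f\circ Y_s.$$
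We assume that $\int_0^\tau|G|\circ Y_s\,ds$ is bounded on $M$. This is automatic if $d=2$, or if $d=1$ and every circle $\{x\}\times\mathbb T$ meets an obstacle. In those cases a flight spends bounded time in each $\mathcal M_\ell$.

Let $L_t$ count the collisions in $C_0$ before time $t$. An *initial law* is a probability absolutely continuous with respect to $\mu$, or to $\mathfrak m$ in continuous time. Define
$$F=f+\int_0^\tau G\circ Y_s\,ds,\qquad\beta_\ell=\int_{C_\ell}f\,d\mu+\int_{\mathcal M_\ell}G\,d\mathfrak m,\qquad\hat\beta(\xi)=\sum_\ell\beta_\ell e^{i\xi\cdot\ell},$$
and the *energy*
$$\mathcal E(\beta)=\int_{[-\pi,\pi]^d}\frac{|\hat\beta(\xi)|^2}{\psi(\xi)}\,d\xi,\qquad\psi(\xi)=|\xi|^2\log(e+1/|\xi|).$$
Finite energy forces $\sum\beta_\ell=0$.

**Theorem 1.** *The following are equivalent.*

1. $\mathcal E(\beta)<\infty$.
2. *For some initial law, the family $(A_t/\sqrt{a(t)})_{t\ge3}$ is tight.*
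3. *For every initial law, $A_t/\sqrt{a(t)}$ converges in distribution as $t\to\infty$.*

If $d=1$, let $\mathcal L_t$ be the occupation density at $0$ of a Brownian motion of variance $\Sigma$.

If $d=2$, put $\Phi_0=(2\pi\sqrt{\det\Sigma})^{-1}$ and take a Poisson process of points $(u,z)\in(0,\infty)^2$ with intensity $\Phi_0^{-1}z^{-2}\,du\,dz$. Let $\Lambda_y$ be the least $u$ among points with $z>y$. It is exponential with mean $\Phi_0y$.

Let $B$ be a standard Brownian motion independent of $\mathcal L$ or $\Lambda$.

**Theorem 2.** *Suppose $\mathcal E(\beta)<\infty$. Then the finite limit*
$$\sigma^2=\lim_{n\to\infty}\frac1n\int_M\Big(\sum_{k<n}F\circ T^k\Big)^2d\mu$$
*exists, and the following hold for every initial law.*

**(a)** *If $d=1$, then in distribution, for the locally uniform topology on $[0,\infty)$,*
$$\Big(\frac{L_{nt}}{a(n)},\frac{A_{nt}}{\sqrt{a(n)}}\Big)_t\Rightarrow\big(\mathcal L_{t/\bar\tau},\,\sigma B(\mathcal L_{t/\bar\tau})\big)_t.$$

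**(b)** *If $d=2$, the same process converges, locally uniformly on $(0,\infty)$, to the constant process $(\Lambda_1,\sigma B(\Lambda_1))$. Moreover, in finite-dimensional distributions,*
$$\Big(\frac{L_{\exp\exp(ny)}}n,\frac{A_{\exp\exp(ny)}}{\sqrt n}\Big)_{y>0}\Rightarrow\big(\Lambda_y,\,\sigma B(\Lambda_y)\big)_{y>0}.$$

**(c)** *Almost surely, $\displaystyle\limsup_{t\to\infty}A_t/\sqrt{2L_t\log\log L_t}=\sigma$.*

By Hopf's ratio theorem, $L$ can be replaced in (a) and (b) by the ergodic sum or integral of any integrable $g$. The first limit coordinate is then multiplied by $\int g$. The number $\sigma^2$ is the Cesàro sum of the Green–Kubo series, so it agrees with the variance in [P].

**Corollary 3 (the optimal weight).** *Put*
$$w(\ell)=\sqrt{\frac{1+|\ell|}{\log(e+|\ell|)}}\quad(d=1),\qquad w(\ell)=\sqrt{\log\log(e^e+|\ell|)}\quad(d=2).$$
*Theorem 2 applies whenever $\sum\beta_\ell=0$ and $\sum w(\ell)|\beta_\ell|<\infty$. If $w'\ge1$ and $\inf w'/w=0$, there is a cell-constant $f$ of zero integral, with $\sum w'(\ell)|\beta_\ell|<\infty$, for which tightness fails.*

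The improvements over [P] are therefore these:

* The sufficient condition (2) is replaced by a necessary and sufficient one.
* Observables may depend on position and velocity, and time integrals along the flow are covered.
* In the plane we obtain a non-constant limit process, and in both dimensions a law of the iterated logarithm.

**Method and credit.** The main new steps are a decomposition into forward and backward martingales, carried out frequency by frequency (§4), and the converse (§7). Martingale approximation is due to Gordin. For reversible Markov processes, energy conditions go back to Kipnis and Varadhan, and forward–backward decompositions to Lyons and Zheng. The use of excursions follows Csáki–Földes, [T] and [PT1]. The nonlinear time scale in (b) adapts an idea of Kasahara and Kotani for planar Brownian motion.

## 2. Quoted results

Besides (1) and textbook probability and ergodic theory, we use the following.

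**(Q1) Billiard facts** [CM]. Dispersing billiards on a torus are ergodic (Sinai). Also $\inf\tau>0$, and $\tau\in L^p(\bar\mu)$ for $p<2$.

**(Q2) The Young tower** ([Y]; [C] in infinite horizon), in symbolic form. There are a countable alphabet $\mathcal A$, a probability $\mathbb P$ on $\Omega=\mathcal A^{\mathbb Z}$ invariant under the shift $\theta$, a positive integer function $R=R(\omega_0)$ with exponential tails, an almost everywhere defined map $\pi:\Omega\to\bar M$, and $\gamma\in(0,1)$ with the following properties.

* We have $\pi\theta=\bar T^R\pi$ and $\mathbb E\sum_{j<R}g(\bar T^j\pi)=\bar R\int g\,d\bar\mu$, where $\bar R=\mathbb ER$. In particular $\pi_*\mathbb P\le\bar R\bar\mu$.
* For the trajectory from $\pi\omega$ lifted to the plane, the obstacles hit at collisions $0,\dots,R$ depend only on $\omega_0$. If $\omega,\omega'$ agree on $[-k,k]$, the corresponding states at these collisions are $C\gamma^k$-close.
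* The probabilities $p(u)$ of finite words are positive. For all words $u,w,v$, possibly empty,
$$\Big|\log\frac{p(uwv)\,p(w)}{p(uw)\,p(wv)}\Big|\le C\gamma^{|w|}.\tag{3}$$

Here $\Omega$ codes the natural extension of the return map to the base of the tower. The closeness statement follows from contraction along stable leaves and backward contraction along unstable leaves. Inequality (3) is bounded distortion for the full-branch quotient map: $p(uwv)/p(wv)$ and $p(uw)/p(w)$ are averages of the inverse Jacobian of branch $u$ over subsets of $[w]$.

Note that **(3) is symmetric under reversal of words**, and that it gives $p(uv)\asymp p(u)p(v)$.

**(Q3) Gibbs–Markov operators** [AD]. Consider any stationary process satisfying (3). Let $\mathcal B$ be the algebra of bounded functions of $\omega_{\ge0}$ that are Lipschitz for the metric $\gamma^{\text{first disagreement}}$. The transfer operator $Pv=\mathbb E[v\circ\theta^{-1}\mid\omega_{\ge0}]$ satisfies $P^nv(x)=\sum_{|u|=n}g_u(x)v(ux)$, with $\|g_u\|_{\mathcal B}\le Cp(u)$. Hence
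$$\|P^n(\phi v)\|_{\mathcal B}\le C\,\mathbb E|\phi|\,\|v\|_{\mathcal B}\quad\text{if }\phi=\phi(\omega_0,\dots,\omega_{n-1}).\tag{4}$$
Moreover $P^n\to\mathbb E$ exponentially fast in norm. If $\phi=\phi(\omega_0)$ has modulus one, then $P(\phi\,\cdot)$ has essential spectral radius less than one.

If $\epsilon=\|\tilde P-P\|$ is small, perturbation theory gives $\tilde P^n=\lambda^n\Pi+O(\gamma_1^n)$ for a fixed $\gamma_1<1$. Here $\Pi$ is a rank-one spectral projection, $|\lambda-1|+\|\Pi-\mathbb E\|=O(\epsilon)$, and $I-\tilde P$ has a uniformly bounded inverse on $\ker\Pi$. Thus $v=\Pi1/\mathbb E\Pi1$ satisfies $\|v-1\|_{\mathcal B}\le C\|\tilde P1-1\|_{\mathcal B}$, and
$$\lambda=\mathbb E\tilde P1+\mathbb E(\tilde P-P)(v-1)=\mathbb E\tilde P1+O\big(\epsilon\|\tilde P1-1\|_{\mathcal B}\big).\tag{5}$$

**(Q4) Change of initial law** [Z]. Let $T$ be ergodic and nonsingular. Let $X_n$ take values in a separable metric space, with $\operatorname{dist}(X_n\circ T,X_n)\to0$ locally in measure. If $X_n$ converges in distribution under one absolutely continuous probability, it does so under all of them, with the same limit.

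**(Q5) Martingales.** Stationary ergodic square-integrable martingale differences, forward or reverse, satisfy Donsker's theorem and the law of the iterated logarithm (Billingsley, Ibragimov, Stout; see [CuM] for the reverse iterated logarithm).

## 3. The symbolic walk

Call the $R$ flights coded by one letter a *block*. Its displacement and length are
$$\kappa(\omega_0)=\sum_{j<R}\Psi(\bar T^j\pi\omega),\qquad r(\omega)=\sum_{j<R}\tau(\bar T^j\pi\omega).$$
For $1\le p<p'<2$, Hölder's inequality gives
$$\|r\|_p\le C\|\tau\|_{p'}\sum_j\mathbb P(R>j)^{1/p-1/p'}<\infty.$$

Write $\kappa_n$ and $R_n$ for Birkhoff sums under $\theta$. By (Q3), $R_n-n\bar R=O_{\mathbb P}(\sqrt n)$. Since $\Psi\in L^1$ and $\pi_*\mathbb P\le\bar R\bar\mu$, the displacements after $R_n$ and $\lfloor n\bar R\rfloor$ collisions differ by $O_{\mathbb P}(\sqrt n)$. So (1) and (Q4) give
$$\kappa_n/\sqrt{n\log n}\Rightarrow\mathcal N(0,\bar R\Sigma).\tag{6}$$

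In particular, the group $\Gamma$ generated by the values of $\kappa$ has finite index $q$ in $\mathbb Z^d$. Put
$$X=\Omega\times\Gamma,\quad\nu=\mathbb P\otimes\text{counting},\quad U(\omega,\ell)=(\theta\omega,\ell+\kappa(\omega_0)),\quad c_0=\bar R/q.$$
We also write $Uh=h\circ U$ and $S_nh=\sum_{k<n}U^kh$. Under $\mathbb P$, such sums are evaluated at $(\omega,0)$. We claim that
$$\int_X\sum_{j<R}g\big(T^j(\pi\omega+\ell)\big)\,d\nu=c_0\int_Mg\,d\mu.\tag{7}$$
The left side defines a $T$-invariant, $\Gamma$-periodic measure whose $q$ translates add up to $\bar R\mu$. Its density is constant, by ergodicity of the billiard $M/\Gamma$. This proves (7).

Let $\hat\Gamma$ be the dual torus. Integrals over it use Haar probability, which is $q(2\pi)^{-d}$ times Lebesgue measure. On $\hat\Gamma$, $|\xi|$ means distance to $0$. Define
$$\mathcal E_\Gamma(b)=\int_{\hat\Gamma}|\hat b|^2/\psi.$$
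The Fourier transform $\hat h(\xi)=\sum_\ell e^{i\xi\cdot\ell}h(\cdot,\ell)$ turns $U$ into the unitary operators $U_\xi g=e^{-i\xi\cdot\kappa}g\circ\theta$ on $L^2(\mathbb P)$. For $v$ depending on $\omega_{\ge0}$, put
$$P_\xi v=P(e^{i\xi\cdot\kappa}v)=\mathbb E[U_\xi^{-1}v\mid\omega_{\ge0}].$$
By (4), these operators are uniformly power bounded on $\mathcal B$ and Lipschitz in $\xi$. For small $\xi$, let $\lambda_\xi,\Pi_\xi$ be their leading spectral data, and put $v_\xi=\Pi_\xi1=1+O(|\xi|)$.

**Lemma 4.** *As $\xi\to0$,*
$$1-\lambda_\xi\sim\bar R\langle\Sigma\xi,\xi\rangle\log(1/|\xi|).$$
*For all $\xi\ne0$ in $\hat\Gamma$, $\|(I-P_\xi)^{-1}\|\le C/\psi(\xi)$.*

*Proof.* We have $\mathbb Ee^{i\xi\cdot\kappa_n}=\lambda_\xi^n\mathbb Ev_\xi+O(\gamma_1^n)$. Use (6) and take continuous logarithms vanishing at $0$. This gives
$$n\log\lambda_{u/\sqrt{n\log n}}\to-\bar R\langle\Sigma u,u\rangle/2$$
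locally uniformly in $u$. Choosing $n$ with $|\xi|\sqrt{n\log n}\to1$ proves the first assertion, and hence the second near $0$.

By compactness and the Fredholm alternative, it remains to exclude a nonzero solution of $P_\xi v=v$ for $\xi\neq0$. Equality of $L^2$ norms would give $U_\xi^{-1}v=v$, that is, $e^{i\xi\cdot\kappa}v=v\circ\theta$. Then $|v|$ is a nonzero constant, and the identity holds everywhere by continuity. At constant sequences it gives $e^{i\xi\cdot\kappa}=1$ for every letter. So $\xi=0$ in $\hat\Gamma$. ∎

Let $\rho=\inf\{n\ge1:\kappa_n=0\}$ and $p_s=\mathbb E(1-e^{-s\rho})$.

**Lemma 5.** *As $s\downarrow0$,*
$$p_s\sim q^{-1}\sqrt{2\bar R\Sigma\,s\log(1/s)}\quad(d=1),\qquad p_s\sim\frac{c_0}{\Phi_0\log\log(1/s)}\quad(d=2).$$
*The expected number of returns to $0$ in $n$ steps is $O(a(n))$.*

*Proof.* Telescoping over successive returns gives
$$\sum_{n\ge0}e^{-sn}1_{\{\kappa_n=0\}}(1-e^{-s\rho})\circ\theta^n=1,$$
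even if there are only finitely many returns. Hence $\mathbb E[(1-e^{-s\rho})u_s]=1$, where
$$u_s=\sum_ne^{-sn}P^n1_{\{\kappa_n=0\}}=\int_{\hat\Gamma}(I-e^{-s}P_\xi)^{-1}1.$$
Outside any neighbourhood of $0$, the integrand stays bounded as $s\to0$. Near $0$ it equals $v_\xi/(1-e^{-s}\lambda_\xi)+O(1)$. Since $1/\psi$ is not integrable, Lemma 4 gives, uniformly on $\Omega$,
$$u_s\sim\frac q{(2\pi)^d}\int_{|\xi|<1/2}\frac{d\xi}{s+\bar R\langle\Sigma\xi,\xi\rangle\log(1/|\xi|)}.$$
For $d=1$, rescaling $\xi$ by $\sqrt{s/\log(1/s)}$ shows that this is asymptotic to $q(2\bar R\Sigma s\log(1/s))^{-1/2}$. For $d=2$, polar coordinates give $(q\Phi_0/\bar R)\log\log(1/s)$.

Finally, $p_s\sim1/\mathbb Eu_s$, and the expected number of returns is at most $e\,\mathbb Eu_{1/n}$. ∎

Since $p_s\to0$, we have $\rho<\infty$ almost surely. Thus $U$ is conservative, and $V=\theta^\rho$ is invertible and preserves $\mathbb P$.

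Cut $\omega$ into *excursions* from $0$. Then $V$ is the shift on the sequence of excursions. This sequence again satisfies (3), because the probability of a string of excursions is that of their concatenation. So $V$ is ergodic, and (Q3) applies to its transfer operator, which we call $Q$.

By recurrence, the semigroup generated by the values of $\kappa$ is the whole group $\Gamma$, so all fibres $\Omega\times\{\ell\}$ communicate. An invariant set is null or full in each fibre, by ergodicity of $V$. Hence $U$ is ergodic, and by (7), $T$ is conservative and ergodic.

Let $\rho_j$ be the $j$th return time. Put
$$Z_j(h)=S_{\rho_j}h,\qquad h^*=\max_{k\le\rho}|S_kh|.$$
Kac's formula reads $\mathbb EZ_1(h)=\int h\,d\nu$.

## 4. The forward–backward decomposition

Define two closed subspaces of $L^2(\mathbb P)$:

* $\mathbb M^+$ consists of the functions of $\omega_{\le0}$ with zero conditional mean given $\omega_{<0}$.
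* $\mathbb M^-$ consists of the functions of $\omega_{\ge-1}$ with zero conditional mean given $\omega_{\ge0}$.

Let $\mathcal D$ be the space of functions
$$h=m^++m^-+(U-1)\chi,\qquad m^\pm\in\ell^2(\Gamma;\mathbb M^\pm),\quad\chi\in L^2(\nu).\tag{8}$$
It is complete for the quotient norm
$$\|h\|_{\mathcal D}=\inf\big(\|m^+\|_2^2+\|m^-\|_2^2+\|\chi\|_2^2\big)^{1/2}.$$
Let $\mathcal D_0$ be the closure in $\mathcal D$ of the functions (8) with $m^+=0$. For real $h$, all terms can be taken real.

For $g\in L^2(\mathbb P)$, define $N_\xi(g)\in[0,\infty]$ by the same infimum over decompositions $g=m^++m^-+(U_\xi-1)\chi$ with $m^\pm\in\mathbb M^\pm$.

**Lemma 6.** *If $g\in L^2(\mathbb P)$ depends only on $\omega_{-k},\dots,\omega_k$, then for $\xi\ne0$,*
$$N_\xi(g)\le C(k+1)\|g\|_2+C|\mathbb Eg|\,\psi(\xi)^{-1/2}.$$
*For $|\xi|\ge\delta$, there is a decomposition with $m^+=0$ and norm at most $C_\delta(k+1)\|g\|_2$.*

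*Proof.* **Step 1: one-sided functions.** If $v$ depends on $\omega_{\ge0}$, then
$$(I-P_\xi)v=(U_\xi^{-1}v-P_\xi v)+(U_\xi-1)U_\xi^{-1}v.\tag{9}$$
This is a decomposition with $m^+=0$ and norm at most $2\|v\|_2$. Inverting $I-P_\xi$ on $\ker\Pi_\xi$ gives, for small $\xi$,
$$N_\xi(v-\Pi_\xi v)\le C\|v\|_{\mathcal B}.\tag{10}$$
In particular $N_\xi(1-v_\xi)=O(1)$.

For $v'$ depending on $\omega_{<0}$, put $P'_\xi v'=\mathbb E[U_\xi v'\mid\omega_{<0}]$. This is the twisted transfer operator of the reversed process, with displacement $-\kappa$. That process also satisfies (3) and (6). So its eigenvalue $\lambda'_\xi$ has the asymptotics of Lemma 4, and its eigenfunction is $v'_\xi=\Pi'_\xi1=1+O(|\xi|)$. The identity
$$(I-P'_\xi)v'=(U_\xi v'-P'_\xi v')-(U_\xi-1)v'$$
gives $N_\xi(1-v'_\xi)=O(1)$ in the same way.

**Step 2: the constant function.** For small $\xi$, put
$$m^-=U_\xi^{-1}v_\xi-\lambda_\xi v_\xi\in\mathbb M^-,\qquad m^+=U_\xi v'_\xi-\lambda'_\xi v'_\xi\in\mathbb M^+.$$
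By Pythagoras, $\|m^-\|_2^2=(1-|\lambda_\xi|^2)\|v_\xi\|_2^2=O(\psi)$. Likewise $\|m^+\|_2^2=O(\psi)$. Since $|\xi|\le\sqrt\psi$, it follows that
$$\|U_\xi1-1\|_2=O(\sqrt\psi),\qquad\|v'_\xi-U_\xi^{-1}v_\xi\|_2=O(\sqrt\psi).\tag{11}$$
The key identity is
$$(1-\lambda_\xi)v_\xi+(1-\lambda'_\xi)v'_\xi=m^++m^--(U_\xi-1)(v'_\xi-U_\xi^{-1}v_\xi).$$
Its right side is a decomposition of norm $O(\sqrt\psi)$. By Step 1, replacing $v_\xi$ and $v'_\xi$ by $1$ on the left costs $O(\psi)$. Since $|2-\lambda_\xi-\lambda'_\xi|\asymp\psi$, we obtain
$$N_\xi(1)\le C\psi(\xi)^{-1/2}.\tag{12}$$

**Step 3: general $g$.** The function $U_\xi^kg$ depends only on $\omega_0,\dots,\omega_{2k}$. By (4), $g'=P_\xi^{2k+1}U_\xi^kg$ satisfies $\|g'\|_{\mathcal B}\le C\|g\|_2$. By telescoping and (9), $g-g'$ has a decomposition with $m^+=0$ and norm at most $C(k+1)\|g\|_2$.

For $|\xi|\ge\delta$, apply (9) to $(I-P_\xi)^{-1}g'$. This proves the second assertion.

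For small $\xi$, write $\Pi_\xi g'=cv_\xi$, where $c=\mathbb Eg'+O(|\xi|\|g\|_2)$. By (10), $N_\xi(g'-c)\le C\|g\|_2$. Also $\mathbb Eg'=\langle g,U_\xi^{k+1}1\rangle$, so (11) gives
$$|c-\mathbb Eg|\le C(k+1)\sqrt\psi\,\|g\|_2.$$
Now apply (12). ∎

**Proposition 7.** *Let $h\in L^2(\nu)$ depend only on $\ell,\omega_{-k},\dots,\omega_k$, and put $b(\ell)=\mathbb Eh(\cdot,\ell)$. If $\mathcal E_\Gamma(b)<\infty$, then $h\in\mathcal D_0$ and*
$$\|h\|_{\mathcal D}\le C(k+1)\|h\|_2+C\mathcal E_\Gamma(b)^{1/2}.$$

*Proof.* Take the least-norm decomposition of each $\hat h(\xi)$. It is measurable in $\xi$, since it equals $\lim_{\epsilon\downarrow0}J_\xi^*(J_\xi J_\xi^*+\epsilon)^{-1}\hat h(\xi)$, where $J_\xi(m^+,m^-,\chi)=m^++m^-+(U_\xi-1)\chi$. Plancherel's theorem gives
$$\|h\|_{\mathcal D}^2\le\int_{\hat\Gamma} N_\xi(\hat h(\xi))^2,$$
and Lemma 6 yields the bound.

Let $h^\delta$ have Fourier transform $\hat h1_{\{|\xi|\ge\delta\}}$. The same argument and the second part of Lemma 6 show that $h^\delta$ has the form (8) with $m^+=0$. By dominated convergence, $h^\delta\to h$ in $\mathcal D$. ∎

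Let $\tilde T$ be the tower map over $U$ with height $R$ and measure $\nu\otimes$counting. Let $\tilde S_nh$ be the $n$th Birkhoff sum under $\tilde T$ of $h$, extended by zero off the base.

**Proposition 8.** *Let $h\in\mathcal D_0$ be real. Then $h^*\in L^2(\mathbb P)$. There is a real $D\in L^2(\mathbb P)$, depending on $\omega_{\ge0}$ and satisfying $QD=0$, such that $e_j=Z_j(h)-\sum_{i<j}D\circ V^i$ obeys*
$$\big\|\max_{j\le N}|e_j|\big\|_2=o(\sqrt N),\qquad e_N=o(\sqrt{N\log\log N})\quad\text{a.s.}$$
*Moreover,*
$$\lim n^{-1}\|S_nh\|_{L^2(\nu)}^2=\lim n^{-1}\|\tilde S_nh\|_2^2=\|D\|_2^2.$$

*Proof.* We examine the three kinds of terms in (8).

*Forward terms.* Under $\mathbb P$, $S_km^+$ is a martingale for the filtration generated by $\omega_{<k}$, and $\rho$ is a stopping time. By Kac's formula, the expected quadratic variation up to $\rho$ is $\|m^+\|_2^2$. So the $Z_1(m^+)\circ V^j$ are stationary martingale differences of norm $\|m^+\|_2$. Doob's inequality gives $(m^+)^*\in L^2$.

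*Backward terms.* Apply the same argument to $U^{-1}$ and compose with $V$. It shows that $Z_1(Um^-)=\sum_{k=1}^\rho U^km^-$ depends on $\omega_{\ge0}$, lies in $\ker Q$, and has norm $\|m^-\|_2$. It also gives $(Um^-)^*\in L^2$. The difference $Um^--m^-$ is a coboundary.

*Coboundaries.* With $\chi_0=\chi(\cdot,0)$, we have $Z_j((U-1)\chi)=\chi_0\circ V^j-\chi_0$. Since $\chi_0\in L^2$, the maximum modulus over $j\le N$ is $o(\sqrt N)$, almost surely and in $L^2$. Kac's formula gives $\mathbb E\max_{k\le\rho}|U^k\chi|^2\le2\|\chi\|_2^2$.

Together these prove $h^*\in L^2$.

On the tower, the correlation of $m^\pm$ at lag $n\ge1$ is
$$\sum_{k\ge1}\int m^\pm\,(U^km^\pm)\,1_{\{R_k=n\}}\,d\nu=0.$$
To see this, condition on $(\ell,\omega_{<k})$ for $m^+$, and on $(\ell,\omega_{\ge0})$ for $m^-$. Thus $\|\tilde S_nm^\pm\|_2^2=n\|m^\pm\|_2^2$. For a coboundary, telescoping between the first and last visits to the base gives
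$$\|\tilde S_n(U-1)\chi\|_2^2\le4\int|\chi|^2\min(n,R\circ U^{-1})\,d\nu=o(n).$$
Taking height $1$ gives the same statements for $S_n$.

Now consider the four seminorms
$$\limsup_N\frac{\|\max_{j\le N}|Z_j(h)|\|_2}{\sqrt N},\qquad\Big\|\limsup_N\frac{|Z_N(h)|}{\sqrt{N\log\log N}}\Big\|_\infty,$$
$$\limsup_n\frac{\|S_nh\|_{L^2(\nu)}}{\sqrt n},\qquad\limsup_n\frac{\|\tilde S_nh\|_2}{\sqrt n}.$$
By the above, Doob's inequality and (Q5), each is at most $C\|h\|_{\mathcal D}$ and vanishes on coboundaries.

Choose $m_i^-+(U-1)\chi_i\to h$ in $\mathcal D$. The third seminorm shows that $(m_i^-)$ is Cauchy in $L^2$. Call its limit $m^-$. Then $h-m^-$ is a $\mathcal D$-limit of coboundaries, so all four seminorms vanish on it. Take $D=Z_1(Um^-)$. ∎

## 5. Billiard observables

From now on, put
$$h(\omega,\ell)=\sum_{j<R}F\big(T^j(\pi\omega+\ell)\big),\qquad b(\ell)=\mathbb Eh(\cdot,\ell).$$
Define $H$ like $h$, using $|f|$ and $|G|$. Our assumptions give $H\le CR$ and $\sum_\ell H(\omega,\ell)\le Cr(\omega)$. Hence
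$$\int(H+H^3+RH^2)\,d\nu\le C\,\mathbb E[R^2r]<\infty.\tag{13}$$
In particular $b\in\ell^1(\Gamma)$. By (7), $\sum b=c_0\sum\beta$.

**Lemma 9.** *We always have $h-b\in\mathcal D_0$. Moreover, $\mathcal E_\Gamma(b)<\infty$ if and only if $\mathcal E(\beta)<\infty$.*

*Proof.* Let $E_k$ be conditional expectation given $\ell,\omega_{-k},\dots,\omega_k$. Suppose $\omega,\omega'$ agree on $[-k,k]$. Corresponding flights in their first blocks have $C\gamma^k$-close endpoints in the plane. Their lengths therefore differ by $O(\gamma^k)$. Their states at equal times after departure are $O(\gamma^k)$-close, however long the flights are.

The unmatched end of a flight contributes $O(\gamma^k)$ after summation over $\ell$, because $\sum_\ell|G(\cdot+\ell)|$ is bounded. By (7), for large $k$,
$$\|h-E_kh\|_1\le C\Big(\int\operatorname{osc}_{C\gamma^k}f\,d\mu+\int\operatorname{osc}_{C\gamma^k}G\,d\mathfrak m+\gamma^k\Big).$$
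This decays exponentially. Interpolating with the $L^3$ bound in (13), so does $\|h-E_kh\|_2$. Every term of
$$h-b=(E_0h-b)+\sum_{k\ge1}(E_kh-E_{k-1}h)$$
has zero mean on each fibre. By Proposition 7, the series converges in $\mathcal D_0$.

For the second assertion, apply (7) after multiplying $f$ and $G$ by $e^{i\xi\cdot(\text{cell label})}$. During the block starting at $\pi\omega+\ell$, the cell label stays within $Cr$ of $\ell$. Therefore
$$|\hat b(\xi)-c_0\hat\beta(\xi)|\le\int H\min(2,C|\xi|r)\,d\nu\le C|\xi|^{3/4}\,\mathbb Er^{7/4}.$$
The function $|\xi|^{3/2}/\psi(\xi)$ is integrable near $0$ for $d=1,2$. Both transforms are bounded, so only a neighbourhood of $0$ matters for either energy. ∎

## 6. Proof of Theorem 2

### 6.1 Reduction to excursions

Moving the starting point along its orbit by time $s$ changes $A_t$ and $L_t$ by at most $C(1+s)$, uniformly in $t$. In continuous time we may therefore start at the preceding collision, whose law is absolutely continuous with respect to $\mu$.

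By (Q4), it suffices to prove (a) and (b) for trajectories starting from $\pi\omega$ under $\mathbb P$. The same is true of (c), since the event there is invariant.

Let $t_j$ be the time, on the chosen clock, at which the first $j$ excursions are complete. Put $K_t=\max\{j:t_j\le t\}$. The ergodic theorems for $\theta$ and $V$, with (7) and Kac's formula, give
$$t_j\sim\bar R\bar\tau\rho_j,\qquad L_t\sim c_0K_t\qquad\text{a.s.}\tag{14}$$

Assume $\mathcal E(\beta)<\infty$. By Lemma 9 and Proposition 7, $h\in\mathcal D_0$. The function $\Delta=h^*+\max_{k<\rho}U^kH$ is in $L^2(\mathbb P)$, by Proposition 8, (13) and Kac's formula. Consequently
$$\sup_{s\le t}|A_s-Z_{K_s}(h)|\le\max_{j\le K_t}\Delta\circ V^j=o(\sqrt{K_t})\qquad\text{a.s.}\tag{15}$$

Let $D$ be given by Proposition 8. The lift of $\sum_{k<n}F\circ T^k$ to the tower differs from $\tilde S_nh$ by at most the sum of the values of $H$ on the first and last columns visited. By (13), this difference is bounded in $L^2$. Thus (7) shows that $\sigma^2$ exists and
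$$\sigma^2=\|D\|_2^2/c_0.$$

Part (c) now follows from (14), (15), Proposition 8 and (Q5). With $N=x/c_0$ and $x\to\infty$, Proposition 8 and (Q5) also give
$$\big(Z_{\lfloor Nu\rfloor}(h)/\sqrt x\big)_{u\ge0}\Rightarrow\sigma B.\tag{16}$$

### 6.2 Independence from the clock

**Lemma 10.** *Let $0=u_0<\dots<u_k$ and $\alpha_1,\dots,\alpha_k\in\mathbb R$. Let $\phi_{N,l}\in[0,1]$ be functions of the first excursion with $N\mathbb E(1-\phi_{N,l})\to z_l<\infty$. Then*
$$\mathbb E\prod_{l=1}^k\ \prod_{j=\lfloor Nu_{l-1}\rfloor}^{\lfloor Nu_l\rfloor-1}\big(\phi_{N,l}\,e^{i\alpha_lD/\sqrt N}\big)\circ V^j\longrightarrow\prod_{l=1}^ke^{-(u_l-u_{l-1})(z_l+\alpha_l^2\|D\|_2^2/2)}.$$

*Proof.* Here $\mathcal B$ is the Lipschitz space of the excursion shift. Approximate $D$ in $L^2$ by $D'=g-(Qg)\circ V$ with real $g\in\mathcal B$. Then $QD'=0$. By orthogonality of reverse martingale differences, replacing $D$ by $D'$ changes the expectation by $O(\|D-D'\|_2)$, uniformly in $N$. So we may assume $D\in\mathcal B$.

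Put $Q_{N,l}=Q(\phi_{N,l}e^{i\alpha_lD/\sqrt N}\,\cdot)$. By (4) and $QD=0$,
$$\|Q_{N,l}-Q\|=O(N^{-1/2}),\qquad\|Q_{N,l}1-1\|_{\mathcal B}=O(N^{-1}).$$
By (5), its leading eigenvalue is $1-(z_l+\alpha_l^2\|D\|_2^2/2)/N+o(1/N)$. Its power of order $\lfloor Nu_l\rfloor-\lfloor Nu_{l-1}\rfloor$ therefore converges in norm to the operator $\mathbb E$ times the $l$th factor on the right. Compose these powers, apply them to $1$, and integrate. ∎

### 6.3 The case $d=1$

Take $x=a(n)$ and $\phi_{N,l}=\exp(-s_l\bar R\bar\tau\rho/n)$ with $s_l\ge0$. Lemma 5 gives $z_l=\sqrt{2\Sigma\bar\tau s_l}$. This is the Laplace exponent of the inverse of $t\mapsto\mathcal L_{t/\bar\tau}$.

By Lemma 10 and (14), the finite-dimensional distributions of $t_{\lfloor Nu\rfloor}/n$ converge to those of this subordinator, jointly with (16). The two limits are independent.

Since $\{K_t\ge j\}=\{t_j\le t\}$, we get $K_{nt}/N\Rightarrow\mathcal L_{t/\bar\tau}$, again jointly with (16). This convergence is locally uniform, because the processes are monotone and the limit is continuous. Composing with (16) and using (14) and (15) proves (a).

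### 6.4 The case $d=2$

Lemma 5 and Karamata's Tauberian theorem give
$$\mathbb P(\rho>s)\sim \frac{c_0}{\Phi_0\log\log s}\qquad(s\to\infty).$$
Take times $s_1\le\dots\le s_k$, depending on $x$, with $x^{-1}\log\log s_l\to y_l>0$. Then
$$N\mathbb P(\rho>s_l)\to\frac1{\Phi_0y_l},\qquad N\mathbb P(s_l/N^2<\rho\le Ns_l)\to0.$$
By the second limit and (14), the event $\{K_{s_l}\ge\lfloor Nu\rfloor\}$ agrees, up to probability $o(1)$, with
$$\{\rho\circ V^j\le s_l\text{ for all }j<\lfloor Nu\rfloor\}.$$
Apply Lemma 10 with $\phi_{N,l}=1_{\{\rho\le s_l\}}$. For increasing $u_l$, it gives
$$\mathbb P(K_{s_l}\ge\lfloor Nu_l\rfloor\ \forall l)\to\exp\Big(-\sum_l\frac{u_l-u_{l-1}}{\Phi_0y_l}\Big)=\Pr(\Lambda_{y_l}>u_l\ \forall l).$$
By monotonicity, these probabilities determine the limit law. Refining the partition, taking $\phi=1$ after $u_k$, and allowing arbitrary $\alpha_l$ shows that the limit is independent of the Brownian motion in (16).

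Thus $(K_{s_l}/N)_l\Rightarrow(\Lambda_{y_l})_l$, jointly with (16). Taking $x=n$ and $s_l=\exp\exp(ny_l)$, and using (14) and (15), proves the second assertion of (b).

For the first assertion, on an interval $[t',t'']\subset(0,\infty)$, take $x=a(n)$, $s_1=nt'$ and $s_2=nt''$. Both limits equal $\Lambda_1$. Monotonicity of $K$ gives uniformity on the interval, and we compose as before. ∎

## 7. Proof of Theorem 1

Theorem 2 gives $1\Rightarrow3$, and $3\Rightarrow2$ is clear. Assume statement 2.

Apply (Q4) along subsequences, with values in the compact space $[-\infty,\infty]$. It shows that tightness also holds under $\mathbb P$.

By Hopf's theorem, $A_t/L_t\to\sum\beta$. By Theorem 2 for the zero observable, $L_t/a(t)$ converges in distribution to an almost surely positive variable. Tightness therefore forces $\sum\beta=0$, and so $\sum b=0$.

### Step 1: tightness at a geometric time

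Each block lasts at least some $\delta>0$. During the first $\delta$ units of block $k$, we have $|A_t-S_kh|\le C$. With probability tending to one, the first $n$ blocks last at most $C_1n$. On that event, for fixed $z>0$ and large $n$,
$$\delta\,\#\{k<n:|S_kh|>2z\sqrt{a(n)}\}\le\operatorname{Leb}\{t\le C_1n:|A_t|>z\sqrt{a(n)}\}.$$
Lemma 9, Proposition 8 and the bound on returns in Lemma 5 also give
$$\max_{k\le n}|S_k(h-b)|=O_{\mathbb P}(\sqrt{a(n)}).$$
Together with tightness, these imply
$$\lim_{z\to\infty}\limsup_n\frac1n\sum_{k<n}\mathbb P\big(|S_kb|>z\sqrt{a(n)}\big)=0.\tag{17}$$

Put $s=1/n$, and let $\zeta$ be an independent integer time with $\Pr(\zeta\ge k)=e^{-sk}$ for $k\ge0$. Then $\Pr(\zeta=k)\le1/n$ and $\Pr(\zeta\ge Jn)=e^{-J}$. Also $a(Jn)\asymp a(n)\asymp1/p_s$ for each fixed integer $J\ge1$. Thus (17) shows that $\sqrt{p_s}\,S_\zeta b$ is tight.

### Step 2: the excursion sum is square integrable

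The variable $Z=Z_1(b)$ is integrable and depends only on the first excursion. Suppose that $Z\notin L^2$. With $Z'$ an independent copy, Fatou's lemma gives
$$\frac{1-|\mathbb Ee^{i\alpha Z}|^2}{\alpha^2}=\mathbb E\frac{1-\cos\alpha(Z-Z')}{\alpha^2}\to\infty\qquad(\alpha\to0).\tag{18}$$

Fix $u\ne0$. Put $\alpha=u\sqrt{p_s}$, $\phi=e^{i\alpha Z-s\rho}$ and $Q_\phi=Q(\phi\,\cdot)$. Then $\mathbb E|\phi-1|=O(\sqrt{p_s})$. By (4) and (5), the leading eigenvalue of $Q_\phi$ is
$$\lambda=\mathbb E\phi+O(p_s)=\mathbb Ee^{i\alpha Z}+O(p_s).$$
So (18) implies $(1-|\lambda|)/p_s\to\infty$.

Splitting according to the excursion that contains $\zeta$ gives
$$\mathbb Ee^{i\alpha S_\zeta b}=\sum_{j\ge0}\mathbb E[g\,Q_\phi^j1],\qquad g=(1-e^{-s})\sum_{k<\rho}e^{-sk+i\alpha S_kb}.$$
Since $\mathbb E|g|\le p_s$, we obtain
$$|\mathbb Ee^{i\alpha S_\zeta b}|\le Cp_s\Big(1+\frac1{1-|\lambda|}\Big)\to0.$$
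The characteristic functions of a tight sequence cannot tend to zero at every $u\ne0$. Hence $Z_1(b)\in L^2$.

### Step 3: a covariance form

Let $\mathcal H$ be the space of real zero-sum $g\in\ell^1(\Gamma)$ with $Z_1(g)\in L^2$. It contains $b$. By Propositions 7 and 8, it also contains every finitely supported zero-sum sequence. On $\mathcal H$, define
$$\mathcal C(g',g)=\sum_{j\in\mathbb Z}\mathbb E[Z_1(g')\,Z_1(g)\circ V^j].$$
By (Q3) and Kac's formula, the terms with $j\ne0$ are $O(\gamma_1^{|j|}\|g'\|_1\|g\|_1)$. So $\mathcal C(g,g)=\lim N^{-1}\mathbb EZ_N(g)^2$, and $\mathcal C$ is symmetric and positive semidefinite. We claim that
$$|\mathcal C(g',g)|\le C_g\|g'\|_1\quad\text{if }g\text{ is finitely supported}.\tag{19}$$

Only the term $j=0$ needs attention. Let $n_x$ count the visits to $x$ at times $0\le k<\rho$. It suffices to prove $\sup_x\mathbb E[n_xn_y]<\infty$ for each $y$. Since $n_0=1$ and $\mathbb En_x=1$, we may assume $x,y\ne0$.

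Let $W(x,y)$ be the sum of $p(u)$ over words leading from $x$ to $y$ without visiting $0$, including the empty word if $x=y$. The estimate $p(uv)\asymp p(u)p(v)$ has three consequences.

* Ordering the two visits gives $\mathbb E[n_xn_y]\le C(W(x,y)+W(y,x))$.
* Fix a word $u_y$ leading from $0$ to $y$ without returning to $0$. Prepending it gives $p(u_y)W(y,x)\le C\,\mathbb En_x=C$, for every $x\ne0$.
* Splitting at the first visit to $y$ gives $W(x,y)\le CW(y,y)$. Indeed, the initial pieces define disjoint cylinders.

These bounds prove (19).

### Step 4: finite energy by duality

Put
$$k_n(\xi)=\frac1n\Big\|\sum_{j<n}U_\xi^j1\Big\|_2^2=\frac2n\sum_{j=1}^n\operatorname{Re}\mathbb E\big[(I-P_\xi^j)(I-P_\xi)^{-1}1\big]-1.$$
By Lemma 4 and power boundedness, $0\le k_n\le C/\psi$. For $\xi\ne0$,
$$k_n(\xi)\to k(\xi):=2\operatorname{Re}\mathbb E(I-P_\xi)^{-1}1-1.$$
Near $0$, we have $k=2\operatorname{Re}\big(\mathbb Ev_\xi/(1-\lambda_\xi)\big)+O(1)\asymp1/\psi$.

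For finitely supported $g\in\mathcal H$, Proposition 8 gives $\mathcal C(g,g)=\lim n^{-1}\|S_ng\|_{L^2(\nu)}^2$. Plancherel's theorem, dominated convergence and polarization then give
$$\mathcal C(g',g)=\int_{\hat\Gamma}\hat g'\,\overline{\hat g}\,k\tag{20}$$
for finitely supported $g,g'\in\mathcal H$.

Choose a basis $(e_i)$ of $\Gamma$ and put $\varpi(\xi)=\sum_i(1-\cos\xi\cdot e_i)$. Then $\varpi\asymp|\xi|^2$, so $\varpi k$ is bounded. Take $\hat g=\varpi\varphi$, where $\varphi$ is a trigonometric polynomial with real Fourier coefficients. By (19), both sides of (20) are $\ell^1$-continuous in $g'$. Hence (20) holds with $g'=b$. Cauchy–Schwarz for $\mathcal C$ yields
$$\Big|\int\hat b\,\overline\varphi\,\varpi k\Big|^2\le\mathcal C(b,b)\int|\varphi|^2\varpi^2k.$$

By Fejér's theorem, this extends to every continuous $\varphi$ with $\varphi(-\xi)=\overline{\varphi(\xi)}$. Take $\varphi=\hat b\chi/\varpi$, where $\chi$ is continuous, even, $[0,1]$-valued and zero near $0$. Since $\chi^2\le\chi$, we obtain
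$$\int|\hat b|^2\chi k\le\mathcal C(b,b).$$
Letting $\chi\uparrow1$ off $0$ gives $\mathcal E_\Gamma(b)<\infty$. By Lemma 9, $\mathcal E(\beta)<\infty$. ∎

## 8. Proof of Corollary 3

We first show that
$$\mathcal E(\delta_\ell-\delta_0)=\int\frac{|e^{i\xi\cdot\ell}-1|^2}{\psi(\xi)}\,d\xi\asymp w(\ell)^2\qquad(\ell\ne0).\tag{21}$$
For the upper bound, bound the numerator by $\min(4,|\xi|^2|\ell|^2)$ and split at $|\xi|=1/|\ell|$. For the lower bound when $d=1$, integrate over $1\le|\xi\ell|\le2$. When $d=2$, the average of the numerator on the circle $|\xi|=u$ is bounded below for $u|\ell|\ge1$. Moreover,
$$\int_{1/|\ell|}^{1/2}\frac{du}{u\log(1/u)}\sim\log\log|\ell|.$$
This proves (21).

If $\sum\beta=0$, then $\beta=\sum_\ell\beta_\ell(\delta_\ell-\delta_0)$. Minkowski's inequality gives $\mathcal E(\beta)^{1/2}\le C\sum w(\ell)|\beta_\ell|$, which proves the first assertion.

Now suppose that every zero-sum sequence in $\ell^1(w')$ had finite energy. Apply the uniform boundedness principle on this Banach space to the continuous seminorms
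$$\Big(\int_{|\xi|>\delta}|\hat\beta|^2/\psi\Big)^{1/2},\qquad\delta>0.$$
It gives $\mathcal E(\beta)^{1/2}\le C\sum w'(\ell)|\beta_\ell|$. Testing on $\delta_\ell-\delta_0$ and using (21) gives $w\le C'w'$, contradicting $\inf w'/w=0$.

So some zero-sum $\beta\in\ell^1(w')$ has infinite energy. The corresponding cell-constant function is regular, and by Theorem 1 its normalized sums are not tight. ∎

## References

* [AD] J. Aaronson, M. Denker, *Local limit theorems for partial sums of stationary sequences generated by Gibbs–Markov maps*, Stoch. Dyn. 1 (2001).
* [C] N. Chernov, *Decay of correlations and dispersing billiards*, J. Stat. Phys. 94 (1999).
* [CM] N. Chernov, R. Markarian, *Chaotic Billiards*, AMS, 2006.
* [CuM] C. Cuny, F. Merlevède, *Strong invariance principles with rate for "reverse" martingale differences and applications*, J. Theoret. Probab. 28 (2015).
* [P] F. Pène, *Limit theorems for Birkhoff sums and local times of the periodic Lorentz gas with infinite horizon*, arXiv, December 2023.
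* [PT1] F. Pène, D. Thomine, *Potential kernel, hitting probabilities and distributional asymptotics*, Ergodic Theory Dynam. Systems 40 (2020).
* [PT2] F. Pène, D. Thomine, *Central limit theorems for the $\mathbb Z^2$-periodic Lorentz gas*, Israel J. Math. 241 (2021).
* [SV] D. Szász, T. Varjú, *Limit laws and recurrence for the planar Lorentz process with infinite horizon*, J. Stat. Phys. 129 (2007).
* [T] D. Thomine, *A generalized central limit theorem in infinite ergodic theory*, Probab. Theory Related Fields 158 (2014); *Variations on a central limit theorem in infinite ergodic theory*, Ergodic Theory Dynam. Systems 35 (2015).
* [Y] L.-S. Young, *Statistical properties of dynamical systems with some hyperbolicity*, Ann. of Math. 147 (1998).
* [Z] R. Zweimüller, *Mixing limit theorems for ergodic transformations*, J. Theoret. Probab. 20 (2007).
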